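\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Regular Dilation for the $q_{ij}$-Commutation Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B.~Li showed that a representation of a graph product of $\mathbb N$ has a minimal isometric Nica-covariant dilation exactly when it satisfies a Brehmer-type condition. Nica-covariance is the relation $V_i^*V_j=\delta_{ij}I+q_{ij}V_jV_i^*$ in which $q$ is the adjacency matrix of the graph. We extend Li's theorem to every Hermitian matrix with $|q_{ij}|\le1$ and $q_{ii}\ne1$. When the diagonal is zero, so that the $V_i$ are isometries, the condition is one explicit polynomial inequality for each finite set of indices. For a general diagonal it is a several-parameter form of Popescu's property (P), which we reduce to finitely many inequalities when the index set is finite.
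\end{abstract}

\maketitle

\section{Introduction}

Two classical extensions of the Sz.-Nagy dilation theorem produce isometries with prescribed commutation relations. Brehmer's theorem \cite{Brehmer}, in its $\ast$-regular form, produces isometries with $V_i^*V_j=V_jV_i^*$ for $i\ne j$. The theorem of Frazho, Bunce and Popescu \cite{Frazho,Bunce,Popescu89} produces isometries with $V_i^*V_j=0$. Li \cite{Li17} proved a common generalization in which a graph decides, for each pair of indices, which of the two relations is imposed.

These are the cases $q_{ij}=1$ and $q_{ij}=0$ of the relation $V_i^*V_j=q_{ij}V_jV_i^*$. Isometries satisfying it exist precisely when $|q_{ij}|\le 1$, by the work of Bo\.zejko and Speicher \cite{BS}, and their $C^*$-algebras have been studied, for instance in \cite{KP}. It is natural to ask for a dilation theorem on this whole range.

Later developments of Li's theorem have gone in other directions. Li extended it to right LCM semigroups \cite{Li19} and related it to Poisson transforms \cite{Li25}. Unimodular twists are treated by Popescu \cite{Popescu20} for doubly commuting row isometries, and in \cite{BB,PST,Tomar} for $q$-commuting contractions. In all of these the twisting coefficients are zero or unimodular. For a constant coefficient $q\in(-1,1)$, J{\o}rgensen and Werner \cite{JW} determined the coherent states, which amounts to the dilation problem on a one-dimensional space. We know of no Brehmer-type theorem for operators when $0<|q_{ij}|<1$. In that case there is no underlying semigroup, and the range projections $V_iV_i^*$ do not commute, so the inclusion-exclusion arguments of \cite{Li17,Li19} are unavailable.

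This paper proves the dilation theorem on the whole range. We also allow the diagonal relations $V_i^*V_i=I+q_{ii}V_iV_i^*$ with $-1\le q_{ii}<1$, so the $q$-canonical commutation relations and the anticommutation relations are included. Li's clique polynomial is replaced by the Wick-ordered expansion of the vacuum projection. No purity or spectral radius assumption is needed.

\section{Background}

Operators are bounded, and inner products are linear in the first variable. Fix an index set $\Lambda$. For a family $T=(T_i)_{i\in\Lambda}$ on $\cH$ and a word $u=u_1\cdots u_n$ in the alphabet $\Lambda$, we write $|u|=n$, $\tilde u=u_n\cdots u_1$ and $T_u=T_{u_1}\cdots T_{u_n}$. A family $V$ on $\cK\supseteq\cH$ is a \emph{co-extension} of $T$ if $V_i^*|_\cH=T_i^*$ for all $i$. It is a \emph{minimal dilation} if, in addition, the spaces $V_u\cH$ span a dense subspace of $\cK$.

Let $\Gamma$ be a countable simple graph on $\Lambda$, and let $P_\Gamma$ be the monoid with one generator for each vertex, in which adjacent generators commute. The following is the theorem that we extend.

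\begin{theorem}[{Li \cite[Theorem 2.4]{Li17}}]\label{thm.Li}
A representation $T$ of $P_\Gamma$ is $\ast$-regular if and only if it has a minimal isometric Nica-covariant dilation, if and only if for every finite $W\subseteq\Lambda$,
\begin{equation}\label{eq.Li}
\sum_{U\subseteq W,\ U\text{ a clique}}(-1)^{|U|}T_UT_U^*\ge0,\qquad\text{where } T_U=\prod_{i\in U}T_i.
\end{equation}
\end{theorem}

From now on, $q=(q_{ij})_{i,j\in\Lambda}$ is a complex matrix with
\[
q_{ji}=\overline{q_{ij}},\qquad |q_{ij}|\le1,\qquad q_{ii}\ne1 .
\]
We exclude $q_{ii}=1$ because no bounded operator satisfies $V^*V-VV^*=I$.

\begin{definition}
We call $T$ a \emph{$q$-family} if $T_jT_i=q_{ij}T_iT_j$ whenever $|q_{ij}|=1$. In particular, $T_i^2=0$ if $q_{ii}=-1$. A $q$-family $V$ is \emph{$q$-covariant} if
\begin{equation}\label{eq.wick}
V_i^*V_j=\delta_{ij}I+q_{ij}V_jV_i^*\qquad(i,j\in\Lambda).
\end{equation}
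\end{definition}

Let $\cW$ be the unital $\ast$-algebra generated by elements $a_i$ subject to \eqref{eq.wick}. The monomials $a_ua_v^*$ form a basis of $\cW$ \cite{JSW}. Hence every family $T$ defines a linear map $x\mapsto x(T)$ that sends $a_ua_v^*$ to $T_uT_v^*$. This map is a $\ast$-homomorphism when $T$ is $q$-covariant. If $V$ is a co-extension of $T$, then
\begin{equation}\label{eq.compress}
x(T)=P_\cH\,x(V)|_\cH .
\end{equation}

\begin{definition}
A $q$-family $T$ is \emph{$\ast$-regular} if the kernel $K(u,v)=(a_u^*a_v)(T)$ is completely positive definite, that is, if $\sum_{u,v}\langle K(u,v)h_v,h_u\rangle\ge0$ for all finitely supported $(h_u)$ in $\cH$.
\end{definition}

Let $G(u,v)$ be the constant term of $a_u^*a_v$; a formula is given in \eqref{eq.G}. It vanishes unless $v$ is a rearrangement of $u$, so $G$ is a direct sum of finite matrices. Let $G^+$ be its blockwise Moore--Penrose inverse, and put $\theta(u)=\prod_{k<l}q_{u_lu_k}$. For finitely supported $r\in\mathbb C^\Lambda$, put $r^u=r_{u_1}\cdots r_{u_n}$ and
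\begin{equation}\label{eq.Z}
Z_r=\sum_{u,v}(-1)^{|u|}\,r^u\,\theta(u)\,G^+(u,v)\;a_{\tilde u}a_v^* .
\end{equation}
By Lemma \ref{lm.decay} below, $Z_r(T)$ converges in norm for every $T$. When $r$ is the indicator function $\one_W$ of a finite set $W$, we write $Z_W$.

\begin{theorem}\label{thm.main}
For a $q$-family $T$, the following are equivalent:
\begin{enumerate}
\item $T$ is $\ast$-regular;
\item $T$ has a minimal $q$-covariant dilation;
\item $Z_r(T)\ge0$ for every finitely supported $r\in[0,1]^\Lambda$.
\end{enumerate}
If $q_{ii}=0$ for all $i$, then the dilation consists of isometries, each $Z_W$ is a finite sum over words without repeated letters, and these conditions are equivalent to:
\begin{enumerate}
\setcounter{enumi}{3}
\item $Z_W(T)\ge0$ for every finite $W\subseteq\Lambda$.
\end{enumerate}
\end{theorem}

\begin{example}
Let $q$ be the adjacency matrix of $\Gamma$. Then $q$-families are the representations of $P_\Gamma$, $q$-covariant families are the isometric Nica-covariant ones \cite[Theorem 24]{CL}, and $K$ is the kernel of \cite[Definition 4.3]{Li17}. We have $\theta(u)=1$ if $u$ is an ordering of a clique, and $\theta(u)=0$ otherwise. The block of $G$ indexed by the orderings of a clique has all entries equal to $1$, so the entries of the corresponding block of $G^+$ sum to $1$. Thus (4) is exactly \eqref{eq.Li}, and we recover Theorem \ref{thm.Li}.
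\end{example}

\begin{example}
Let $\Lambda=\{1,2\}$, $q_{11}=q_{22}=0$ and $q_{12}=\lambda$ with $|\lambda|<1$. The block of $G$ indexed by $12,21$ is $\left[\begin{smallmatrix}1&\lambda\\ \bar\lambda&1\end{smallmatrix}\right]$. Condition (4) shows that two contractions co-extend to isometries with $V_1^*V_2=\lambda V_2V_1^*$ if and only if
\[
I-T_1T_1^*-T_2T_2^*+T_2T_1T_1^*T_2^*\ \ge\ \frac{(T_2T_1-\lambda T_1T_2)(T_2T_1-\lambda T_1T_2)^*}{1-|\lambda|^2}.
\]
At $\lambda=0$ this is the row contraction condition. As $\lambda\to1$ it degenerates to commutativity together with Brehmer's inequality.
\end{example}

\begin{example}\label{ex.vertices}
Condition (4) is not sufficient when the diagonal is nonzero. Let $\Lambda=\{1,2\}$, let all $q_{ij}=1/2$, and let $T_1=T_2=\sqrt2$ on $\mathbb C$. The matrix $G$ acts on symmetric tensors of degree $n$ as the scalar $\prod_{k=1}^n(2-2^{1-k})$, so Euler's identity gives
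\[
Z_r(T)=\prod_{k\ge0}\bigl(1-2^{-k}(r_1+r_2)\bigr).
\]
This is nonnegative on $\{0,1\}^2$, but negative when $1<r_1+r_2<2$.
\end{example}

Finitely many inequalities are nevertheless always enough. Put $\beta_i=\max\{1,(1-q_{ii})^{-1}\}$. Every $\ast$-regular family satisfies $\|T_i\|^2\le\beta_i$ by Proposition \ref{prop.kernel}, and this bound takes the place of contractivity.

\begin{theorem}\label{thm.finite}
Suppose that $\Lambda$ is finite. There is an integer $N\ge1$, depending only on $q$, such that a $q$-family with $\|T_i\|^2\le\beta_i$ for all $i$ is $\ast$-regular if and only if $Z_r(T)\ge0$ for all $r\in\{0,\frac1N,\frac2N,\dots,1\}^\Lambda$.
\end{theorem}

One can take $N=1$ when the diagonal is zero, but not in Example \ref{ex.vertices}. Our proof of Theorem \ref{thm.finite} uses compactness and gives no explicit value of $N$ in general.

\section{Wick Algebras}

Put $\chi(i,u)=\prod_kq_{iu_k}$. Repeated use of \eqref{eq.wick} gives
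\begin{equation}\label{eq.order}
a_i^*a_u=\sum_{k:\,u_k=i}\chi(i,u_1\cdots u_{k-1})\,a_{u_1\cdots u_{k-1}u_{k+1}\cdots u_n}+\chi(i,u)\,a_ua_i^* .
\end{equation}
Consequently,
\begin{equation}\label{eq.G}
G(u,v)=\sum_{\pi}\ \prod_{k<l,\ \pi(k)>\pi(l)}q_{u_ku_l},
\end{equation}
where $\pi$ runs over the bijections of positions with $v_{\pi(k)}=u_k$ for all $k$.

Let $F$ be the free algebra with basis $\{e_u\}$ and product $e_ue_v=e_{uv}$, and give it the form $\langle e_v,e_u\rangle=G(u,v)$. Let $\partial_ie_u$ be the sum over $k$ in \eqref{eq.order}, with $e$ in place of $a$. Then
\begin{equation}\label{eq.leibniz}
\partial_i(e_ue_v)=(\partial_ie_u)e_v+\chi(i,u)\,e_u\,\partial_ie_v .
\end{equation}

In the rest of this section $\Lambda$ is finite, with $d$ elements. We quote the following result.

\begin{theorem}[{\cite{BS} and \cite[Theorem 2]{JPS}}]\label{thm.fock}
The form on $F$ is positive semidefinite. Its null space is the two-sided ideal generated by the elements $e_je_i-q_{ij}e_ie_j$ with $|q_{ij}|=1$.
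\end{theorem}

Let $\cF_n$ be the degree $n$ part of the quotient of $F$ by this ideal. It is a finite-dimensional Hilbert space, whose identity operator we denote by $I_n$. We keep the notation $e_u$ for the images of the basis vectors. A $q$-family $T$ defines a homomorphism $\xi\mapsto T(\xi)$ on the quotient, with $T(e_u)=T_u$.

Let $m:\cF_k\otimes\cF_l\to\cF_{k+l}$ be the multiplication. For $A\in\cB(\cF_k)$ and $B\in\cB(\cF_l)$, put
\[
A\star B=m(A\otimes B)m^*\in\cB(\cF_{k+l}).
\]
This product is associative, preserves positivity, and satisfies $(A\star B)^*=A^*\star B^*$. Given a $q$-family $T$ and an orthonormal basis $(\xi_\alpha)$ of $\cF_k$, define
\[
\Phi_A(Y)=\sum_\alpha T(A\xi_\alpha)\,Y\,T(\xi_\alpha)^*\qquad(Y\in\cB(\cH)).
\]
For the rank one operator $A=|\xi\rangle\langle\zeta|$ we get $\Phi_A(Y)=T(\xi)YT(\zeta)^*$. It follows that $\Phi_A\Phi_B=\Phi_{A\star B}$, and that $\Phi_A$ is completely positive when $A\ge0$.

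The map $e_u\mapsto\theta(u)e_{\tilde u}$ reverses products of words up to a scalar that depends only on their letters, and it sends each generator of the null ideal to its negative. So it induces operators $\Theta_n$ on $\cF_n$. Likewise, $e_u\mapsto r^ue_u$ induces an operator $D_r$, which commutes with $\Theta_n$ and is self-adjoint for real $r$. Since $I_n=\sum_{|u|=|v|=n}G^+(u,v)|e_u\rangle\langle e_v|$, the terms of $Z_r(T)$ with $|u|=n$ sum to $(-1)^n\Phi_{D_r\Theta_n}(I)$.

Define $S_r$ on $\cF_n$ by
\[
S_r=\sum_{k=0}^n(-1)^k(D_r\Theta_k)\star I_{n-k}.
\]
The next lemma adapts familiar algebra. Part (c) is a form of the Euler--Solomon identity used in \cite{BS,JPS}, or equivalently of the antipode identity in a braided Hopf algebra. The factorization behind (b) is of the kind used by Zagier \cite{Zagier}.

\begin{lemma}\label{lm.S}
The operator $S_r$ is induced by the linear map on $F$ given by $S_re_\emptyset=e_\emptyset$ and
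\begin{equation}\label{eq.rec}
S_r(e_we_j)=(S_re_w)\,e_j-r_j\,\chi(j,w)\,e_j\,(S_re_w).
\end{equation}
Moreover:
\begin{enumerate}
\item[(a)] if $r_j=1$, then $S_r(e_je_w)=0$ for every word $w$;
\item[(b)] if $|r_j|<1$ for all $j$, then $S_r$ is invertible on each $\cF_n$;
\item[(c)] $\sum_n(-1)^n\Theta_n$ is the two-sided $\star$-inverse of $\sum_nI_n$ in $\prod_n\cB(\cF_n)$, and each $\Theta_n$ is self-adjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
For a set $J$ of positions in $w$, let $w_J$ be the corresponding subword. Grouping the bijections in \eqref{eq.G} by $J=\pi(\{1,\dots,k\})$, we find
\[
m^*e_w=\sum_{|J|=k}\Bigl(\prod_{s\in J,\ t\notin J,\ t<s}q_{w_sw_t}\Bigr)e_{w_J}\otimes e_{w_{J^c}} .
\]
The factor $\theta(w_J)$ supplies the pairs $t<s$ that lie inside $J$. Hence
\[
S_re_w=\sum_J(-1)^{|J|}\Bigl(\prod_{s\in J}r_{w_s}\chi(w_s,w_1\cdots w_{s-1})\Bigr)e_{\widetilde{w_J}}\,e_{w_{J^c}} .
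\]
Splitting this sum according to whether the last position lies in $J$ gives \eqref{eq.rec}. Since $S_re_j=(1-r_j)e_j$, (a) follows.

On words of length $n$, \eqref{eq.rec} says that $S_r=(1-B_n)\cdots(1-B_1)$, where $B_k$ moves the $k$-th letter to the front and multiplies by a scalar of modulus at most $\max_j|r_j|$. Each $B_k$ is a weighted permutation matrix, so each factor is invertible under the hypothesis of (b). The induced map on $\cF_n$ is then surjective, and hence invertible.

By (a), $S_\one=0$ on $\cF_n$ for $n\ge1$. Thus $\sum(-1)^n\Theta_n$ is a left inverse of $\sum I_n$. The latter has constant term $1$, so it has a unique two-sided inverse. Taking adjoints and using uniqueness gives $\Theta_n^*=\Theta_n$.
\end{proof}

In particular, $Z_r(T)$ is self-adjoint for real $r$, once we know that it converges. Let $G_n$ be the part of $G$ indexed by the words of length $n$.

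\begin{lemma}\label{lm.decay}
There are $C\ge1$ and $0<\kappa<1$ such that $\|G_n^+\|\le C^n$ and $|\theta(u)G^+(u,v)|\le C^n\kappa^{n^2}$ whenever $|u|=|v|=n$.
\end{lemma}

\begin{proof}
Choose $0<\kappa_0<1$ that bounds every $|q_{ij}|$ smaller than $1$. Let $|u|=n$ and $e_u\ne0$ in $\cF_n$. Some letter $i$ occurs $p\ge n/d$ times in $u$, and we claim that
\begin{equation}\label{eq.theta}
|\theta(u)|\le\kappa_0^{p(p-1)/2}.
\end{equation}
This is clear if $|q_{ii}|<1$. If $q_{ii}=-1$, then between any two consecutive occurrences of $i$ there is a letter $j$ with $|q_{ij}|<1$, since otherwise $e_u=0$. Pairing these $p-1$ letters with the $p$ occurrences of $i$ proves the claim. As $\Theta_n$ is self-adjoint and $\Theta_n^2e_u=|\theta(u)|^2e_u$, we have $\|\Theta_n\|\le1$ and $\|\Theta_n\|\to0$.

Put $\mu_n=\sum_{|u|=n}|e_u\rangle\langle e_u|$. It is invertible on $\cF_n$ and has the same nonzero eigenvalues as $G_n$. So $c_n=\|G_n^+\|$ is the least nonnegative constant with $I_n\le c_n\mu_n$. Also $\mu_k\star\mu_l=\mu_{k+l}$. By Lemma \ref{lm.S}(c), for $n\ge2$,
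\[
I_n+(-1)^n\Theta_n=-\sum_{0<k<n}(-1)^k\Theta_k\star I_{n-k}\le\sum_{0<k<n}I_k\star I_{n-k}\le\Bigl(\sum_{0<k<n}c_kc_{n-k}\Bigr)\mu_n .
\]
Hence $c_n\le2\sum_{0<k<n}c_kc_{n-k}$ for large $n$. The sum is positive whenever $c_n$ is, so the same inequality holds for all $n\ge2$ with some $M\ge2$ in place of $2$. Since $c_1=1$, comparison with the Catalan numbers gives $c_n\le(4M)^n$. Finally, $G^+(u,v)=0$ if $e_u=0$, so the second estimate follows from \eqref{eq.theta}.
\end{proof}

Let $\cA$ be the space of formal series $x=\sum c_{uv}a_ua_v^*$ such that
\[
\sum_{u,v}|c_{uv}|\bigl((|u|+|v|)!\bigr)^k<\infty\qquad\text{for every }k.
\]
By \eqref{eq.order}, the product of two basis monomials of lengths $l$ and $n$ is a sum of at most $(n+1)^l$ basis monomials of length at most $l+n$, with coefficients of modulus at most $1$. Since $(n+1)^l\le(l+n)!\le4(l!\,n!)^2$, the space $\cA$ is a $\ast$-algebra. For $x\in\cA$ and any family $T$, the series $x(T)$ converges absolutely. Equation \eqref{eq.compress} remains valid, and $x\mapsto x(V)$ is a $\ast$-homomorphism for $q$-covariant $V$. By Lemma \ref{lm.decay}, $Z_r$ and its derivatives in $r$ belong to $\cA$, and $r\mapsto Z_r(T)$ is entire.

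\section{Completely Positive Definite Kernels}

We first prove the equivalence of (1) and (2), for an arbitrary $\Lambda$. The construction is the usual one of Naimark, as in \cite{Li17}, but boundedness requires an argument.

\begin{proposition}\label{prop.kernel}
A $q$-family $T$ is $\ast$-regular if and only if it has a $q$-covariant co-extension $V$. In that case $V$ can be chosen to be a minimal dilation. Every $q$-covariant family satisfies $\|V_i\|^2\le\beta_i$.
\end{proposition}

\begin{proof}
The last statement follows from $V_i^*V_i=I+q_{ii}V_iV_i^*$. If $V$ is a $q$-covariant co-extension, then $K(u,v)=P_\cH V_u^*V_v|_\cH$ by \eqref{eq.compress}, so $T$ is $\ast$-regular.

Conversely, let $T$ be $\ast$-regular. Give $F\otimes\cH$ the semi-inner product $\langle e_v\otimes h,e_u\otimes k\rangle=\langle K(u,v)h,k\rangle$, and define
\[
V_i(e_u\otimes h)=e_{iu}\otimes h,\qquad V_i^\dagger(e_u\otimes h)=\partial_ie_u\otimes h+\chi(i,u)\,e_u\otimes T_i^*h .
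\]
By \eqref{eq.order} and the identity $(xa_i^*)(T)=x(T)T_i^*$, these operators are formal adjoints. They satisfy \eqref{eq.wick}, and they preserve the null space by the Cauchy--Schwarz inequality. In particular,
\[
\|V_i\xi\|^2=\|\xi\|^2+q_{ii}\|V_i^\dagger\xi\|^2 ,
\]
so $V_i$ is a contraction if $q_{ii}\le0$.

Suppose that $0<q_{ii}<1$. Fix $\xi$, and put $\xi_n=(V_i^\dagger)^n\xi$ and $x_n=\|\xi_n\|^2$. The formula for $V_i^\dagger$ shows that $x_n$ grows at most exponentially. From $x_{n+1}=\langle\xi_n,V_i\xi_{n+1}\rangle$ we get
\[
x_{n+1}^2\le x_n(x_{n+1}+q_{ii}x_{n+2}).
\]
If $x_1>\beta_ix_0$, then by induction the ratios $\lambda_n=x_{n+1}/x_n$ are defined and satisfy $\lambda_{n+1}-\beta_i\ge(\lambda_n-\beta_i)/q_{ii}>0$. So $\lambda_n\to\infty$, contradicting the growth bound. Thus $V_i^\dagger$ is bounded, and so is $V_i$.

On the Hausdorff completion, $V$ is a minimal dilation of $T$, with $\cH=e_\emptyset\otimes\cH$. It remains to see that $V$ is a $q$-family. Let $|q_{ij}|=1$ and $g=a_ja_i-q_{ij}a_ia_j$. By \eqref{eq.order}, $a_k^*g=q_{ki}q_{kj}\,ga_k^*$ for every $k$. Hence $\ker g(V)^*$ is invariant under every $V_k$. It contains $\cH$ because $g(T)=0$. By minimality, $g(V)=0$.
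\end{proof}

Let $\Lambda$ be finite again. By Theorem \ref{thm.fock}, the zero family on $\mathbb C$ is $\ast$-regular. Its minimal dilation consists of the creation operators $L_i\xi=e_i\xi$ on the Fock space $\cF=\bigoplus_n\cF_n$, and $L_i^*$ is induced by $\partial_i$. For $T=L$ and $A\in\cB(\cF_k)$, the operator $\Phi_A(I)$ acts on $\cF_n$ as $A\star I_{n-k}$ if $n\ge k$, and as $0$ otherwise. Therefore
\begin{equation}\label{eq.ZL}
Z_r(L)|_{\cF_n}=S_r .
\end{equation}

Identities in $\cA$ can be checked on the Fock space. The argument is that of \cite[Proposition 1]{JPS}.

\begin{lemma}\label{lm.transfer}
If $x\in\cA$ and $x(L)=0$, then $x(T)=0$ for every $q$-family $T$.
\end{lemma}

\begin{proof}
Write $x=\sum c_{uv}a_ua_v^*$, and let $X_{kl}=\sum_{|u|=k,\,|v|=l}c_{uv}|e_u\rangle\langle e_v|$, an operator from $\cF_l$ to $\cF_k$. The corresponding part of $x(T)$ is $\sum_\alpha T(X_{kl}\xi_\alpha)T(\xi_\alpha)^*$, where $(\xi_\alpha)$ is an orthonormal basis of $\cF_l$. So it suffices to show that every $X_{kl}$ vanishes. If not, take a nonzero $X_{kl}$ with $l$ minimal. Then $P_{\cF_k}x(L)|_{\cF_l}=X_{kl}\ne0$, a contradiction.
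\end{proof}

\section{Technical Lemmas}

Throughout this section, $\Lambda$ is finite and $V$ is a $q$-covariant family. For $s\in[0,1]^\Lambda$ and a $q$-family $T$, we write $s^{1/2}T=(s_i^{1/2}T_i)$. It is a $q$-family, and $Z_r(s^{1/2}T)=Z_{rs}(T)$, where $rs$ is the coordinatewise product.

\begin{lemma}\label{lm.vacuum}
If $r_j=1$, then $Z_r(V)V_j=0$ and $V_j^*Z_r(V)=0$. For $W\subseteq\Lambda$, the operator $Z_W(V)$ is the orthogonal projection onto $\bigcap_{j\in W}\ker V_j^*$, and its kernel is the algebraic sum $\sum_{j\in W}\ran V_j$.
\end{lemma}

\begin{proof}
The first identity follows from Lemma \ref{lm.S}(a), Equation \eqref{eq.ZL} and Lemma \ref{lm.transfer}. The second follows by taking adjoints, since $Z_r(V)^*=Z_{\bar r}(V)$. By \eqref{eq.Z}, there are $y_{jk}\in\cA$ with
\begin{equation}\label{eq.y}
Z_W=1-\sum_{j,k\in W}a_j\,y_{jk}\,a_k^* .
\end{equation}
So the self-adjoint operator $Z_W(V)$ fixes the joint kernel, and by the first statement its range lies in the joint kernel. Equation \eqref{eq.y} also shows that $\ker Z_W(V)\subseteq\sum_{j\in W}\ran V_j$. The reverse inclusion is the first identity.
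\end{proof}

The next lemma gives the necessity of (3). We obtain an inverse for $Z_r$ by adjoining one more generator.

\begin{lemma}\label{lm.positive}
The operator $Z_r(V)$ is positive for $r\in[0,1]^\Lambda$, and invertible for $r\in[0,1)^\Lambda$.
\end{lemma}

\begin{proof}
Fix $r\in[0,1)^\Lambda$. Let $\Lambda'=\Lambda\sqcup\{0\}$, with $q_{00}=0$ and $q_{0j}=q_{j0}=\sqrt{r_j}$ for $j\in\Lambda$. Let $L'$ be the creation operators on the enlarged Fock space. The subspace $\cF$ reduces $L_j'$ for $j\in\Lambda$. Put $P=Z_\Lambda(L')$. Since $L_0'$ is an isometry and $L_0'^*L_j'=\sqrt{r_j}\,L_j'L_0'^*$, we have
\[
M:=L_0'^*PL_0'=Z_r(L').
\]
The operator $Z_{\Lambda'}(L')$ is the projection onto $\mathbb Ce_\emptyset$, and $L_0'^*Pe_\emptyset=0$. Expand $Z_{\Lambda'}$ as in \eqref{eq.y}. Since $PL_j'=0$ for $j\in\Lambda$, we get
\[
0=L_0'^*P\,Z_{\Lambda'}(L')\,PL_0'=M-M\,y_{00}(L')\,M .
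\]
Let $y\in\cA$ be the sum of the terms of $y_{00}$ that do not involve the letter $0$. Compressing to $\cF$ gives $Z_r(L)=Z_r(L)y(L)Z_r(L)$. By Lemma \ref{lm.S}(b), $Z_r(L)$ is injective and has dense range, so $y(L)$ is its inverse. By Lemma \ref{lm.transfer}, $y(V)$ is the inverse of $Z_r(V)$.

Thus $r\mapsto Z_r(V)$ is a continuous family of invertible self-adjoint operators on the connected set $[0,1)^\Lambda$, equal to $I$ at $r=0$. They are therefore positive, and positivity extends to the closed cube by continuity.
\end{proof}

We now construct dilations by Popescu's Poisson kernel \cite{Popescu99}. Its convergence is obtained from Pringsheim's theorem, which states that a power series with nonnegative coefficients and finite radius of convergence $R$ is singular at $z=R$. Scott and Sokal \cite{SS} use that theorem in a similar way for scalar independence polynomials.

\begin{lemma}\label{lm.poisson}
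Let $T$ be a $q$-family such that $Z_{t\one}(T)$ is invertible for all $t\in[0,1]$. Then $T$ has a $q$-covariant co-extension.
\end{lemma}

\begin{proof}
By continuity there is $c>0$ with $Z_{t\one}(T)\ge cI$ for all $t\in[0,1]$. Consider the power series of maps on $\cB(\cH)$
\[
\Phi(z)=\sum_nz^n\Phi_{I_n},\qquad\Psi(z)=\sum_n(-z)^n\Phi_{\Theta_n}.
\]
By Lemma \ref{lm.decay}, $\Psi$ is entire and $\Phi$ has radius of convergence $R>0$. By Lemma \ref{lm.S}(c), $\Phi(z)=\Psi(z)^{-1}$ for $|z|<R$. Also $\Psi(t)(I)=Z_{t\one}(T)$.

Suppose that $R\le1$. For $0\le t<R$, the map $\Phi(t)$ is completely positive, so
\[
c\|\Phi(t)\|=c\|\Phi(t)(I)\|\le\|\Phi(t)(Z_{t\one}(T))\|=1 .
\]
The inverses of $\Psi(t)$ thus stay bounded as $t\uparrow R$, and so $\Psi(R)$ is invertible. Hence $\Psi(z)^{-1}$ is holomorphic near $[0,R+\varepsilon]$ for some $\varepsilon>0$. By Pringsheim's theorem, $\sum_n(R+\varepsilon)^n\omega(\Phi_{I_n}(I))$ converges for every state $\omega$ on $\cB(\cH)$. By uniform boundedness, $(R+\varepsilon)^n\|\Phi_{I_n}\|$ is bounded. This contradicts the definition of $R$.

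So $R>1$, and $\Phi(1)(\Delta^2)=I$, where $\Delta=Z_\one(T)^{1/2}$. Let $(\xi_\alpha)$ be a homogeneous orthonormal basis of $\cF$. Then
\[
Jh=\sum_\alpha\xi_\alpha\otimes\Delta\,T(\xi_\alpha)^*h
\]
defines an isometry from $\cH$ to $\cF\otimes\cH$. We have $J^*(e_u\otimes h)=T_u\Delta h$, and so $J^*(L_i\otimes I)=T_iJ^*$. Thus $L\otimes I$ is a co-extension of $T$.
\end{proof}

\begin{lemma}\label{lm.monotone}
If $0\le r_j\le s_j\le1$ for all $j$, then $Z_r(V)\ge Z_s(V)$.
\end{lemma}

\begin{proof}
The operator $Z_r(V)$ is positive and acts as the identity on the range of the projection $Z_\one(V)$. This proves the case $s=\one$. By \eqref{eq.compress}, $Z_p(T)\ge Z_\one(T)$ whenever $p\in[0,1]^\Lambda$ and $T$ has a $q$-covariant co-extension. If $s\in[0,1)^\Lambda$, then Lemmas \ref{lm.positive} and \ref{lm.poisson} show that $T=s^{1/2}V$ has one. Choosing $p$ with $ps=r$ gives the inequality for such $s$, and the general case follows by continuity.
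\end{proof}

Let $\cS$ be the set of all functions $f(r)=\omega(Z_r(V))$, where $V$ is $q$-covariant and $\omega$ is a state on $C^*(V)$. Each such $f$ is entire and has $f(0)=1$. On $[0,1]^\Lambda$ it is nonnegative and nonincreasing in each variable. The next lemma restricts the double zeros of these functions. It is the reason that Theorem \ref{thm.main} needs no spectral radius assumption.

\begin{lemma}\label{lm.simple}
Let $f\in\cS$ and $i\in\Lambda$. If $f(\one)=0$ and $\frac{\partial f}{\partial r_i}(\one)=0$, then $f(\one_{\Lambda\setminus\{i\}})=0$.
\end{lemma}

\begin{proof}
Let $Z'\in\cA$ be the derivative of $Z_r$ in $r_i$ at $r=\one$, and let $\rho_j=|q_{ij}|^2$. We claim that
\begin{equation}\label{eq.derivative}
V_j^*Z'(V)V_k=-\delta_{ij}\delta_{ik}\,Z_\rho(V)\qquad(j,k\in\Lambda).
\end{equation}
By Lemma \ref{lm.transfer}, we may assume that $V=L$. Since $S_re_k=(1-r_k)e_k$, Equation \eqref{eq.rec} gives $Z'(L)(e_ke_w)=-\delta_{ik}b_w$, where
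\[
b_\emptyset=e_i,\qquad b_{wj}=b_we_j-\chi(j,iw)\,e_jb_w .
\]
As $Z'(L)$ is self-adjoint, only the case $j=k=i$ of \eqref{eq.derivative} remains. The element $b_w$ is a combination of rearrangements of $iw$, so by \eqref{eq.leibniz},
\begin{align*}
\partial_ib_{wj}&=(\partial_ib_w)e_j+\delta_{ij}\chi(i,iw)b_w-\chi(j,iw)\bigl(\delta_{ij}b_w+q_{ij}e_j\partial_ib_w\bigr)\\
&=(\partial_ib_w)e_j-|q_{ij}|^2\chi(j,w)\,e_j(\partial_ib_w).
\end{align*}
This is the recursion \eqref{eq.rec} with $r=\rho$, and $\partial_ib_\emptyset=e_\emptyset$. Hence $\partial_ib_w=S_\rho e_w$, which proves \eqref{eq.derivative}.

Passing to the GNS representation, we may write $f(r)=\langle Z_r(V)\xi,\xi\rangle$. Since $f(\one)=0$, Lemma \ref{lm.vacuum} gives vectors $\zeta_j$ with $\xi=\sum_jV_j\zeta_j$. By \eqref{eq.derivative},
\[
0=\langle Z'(V)\xi,\xi\rangle=-\langle Z_\rho(V)\zeta_i,\zeta_i\rangle .
\]
Put $h(r)=\langle Z_r(V)\zeta_i,\zeta_i\rangle$ and $E=\{j:|q_{ij}|=1\}$. By Lemmas \ref{lm.positive} and \ref{lm.monotone}, $h$ vanishes on the box $\prod_j[\rho_j,1]$. This box has nonempty interior in the real affine space $\{r:r_j=1\text{ for }j\in E\}$. As $h$ is entire, it vanishes on that space, and in particular $h(\one_E)=0$. By Lemma \ref{lm.vacuum}, $\zeta_i\in\sum_{j\in E}\ran V_j$.

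For $j\in E\setminus\{i\}$ we have $V_iV_j=q_{ji}V_jV_i$, and if $i\in E$ then $V_i^2=0$. So $V_i\zeta_i$ lies in $\sum_{j\ne i}\ran V_j$, and hence so does $\xi$. Therefore $Z_{\Lambda\setminus\{i\}}(V)\xi=0$.
\end{proof}

\section{Proof of the Main Result}

The proof has two steps, in both of which $\Lambda$ is finite. First we shrink a family that is not $\ast$-regular until it becomes so, which produces a function in $\cS$ vanishing at $\one$. Then we show that such a function takes negative values on every larger cube.

\begin{lemma}\label{lm.witness}
Suppose that a $q$-family $T$ is not $\ast$-regular. Then there are $t\in(0,1)$ and $f\in\cS$ such that $Z_{t\one}(T)$ is not invertible, $f(\one)=0$, and $f(r/t)\ge0$ whenever $Z_r(T)\ge0$.
\end{lemma}

\begin{proof}
Each entry of $K$ depends continuously on $T$, so $\ast$-regularity is preserved under norm limits. If $Z_{s\one}(T)$ is invertible for all $0\le s<t$, then $s^{1/2}T$ is $\ast$-regular for all such $s$ by Lemma \ref{lm.poisson}, and hence so is $t^{1/2}T$. Since $T$ is not $\ast$-regular, there is a least $t\in(0,1)$ for which $Z_{t\one}(T)$ is not invertible, and for this $t$ the family $t^{1/2}T$ is $\ast$-regular. Let $V$ be a $q$-covariant co-extension of $t^{1/2}T$.

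Choose a state $\psi$ on $\cB(\cH)$ that vanishes on the non-invertible self-adjoint operator $Z_{t\one}(T)$, and put $\omega(X)=\psi(P_\cH X|_\cH)$. Then $f(r)=\omega(Z_r(V))=\psi(Z_{tr}(T))$ has the required properties.
\end{proof}

\begin{lemma}\label{lm.negative}
If $f\in\cS$, $f(\one)=0$ and $\lambda>1$, then $f$ takes a negative value on $[0,\lambda]^\Lambda$.
\end{lemma}

\begin{proof}
Suppose that $f\ge0$ on $[0,\lambda]^\Lambda$. Choose a minimal $W\subseteq\Lambda$ with $f(\one_W)=0$. Since $f(0)=1$, there is some $i\in W$. As a function of $r_i$ alone, $f$ has a local minimum at $\one_W$, so $\frac{\partial f}{\partial r_i}(\one_W)=0$. For $r$ supported in $W$, the series $Z_r$ is the one associated with the matrix $(q_{jk})_{j,k\in W}$. Applying Lemma \ref{lm.simple} to the index set $W$, we get $f(\one_{W\setminus\{i\}})=0$. This contradicts the minimality of $W$.
\end{proof}

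\begin{proof}[Proof of Theorem \ref{thm.main}]
Conditions (1) and (2) are equivalent by Proposition \ref{prop.kernel}. Each of (1), (3) and (4) holds if and only if it holds for every finite subfamily, so we may assume that $\Lambda$ is finite.

Condition (2) implies (3) by Lemma \ref{lm.positive} and \eqref{eq.compress}. If (3) holds and (1) fails, then Lemma \ref{lm.witness} gives $t<1$ and $f\in\cS$ with $f(\one)=0$ and $f\ge0$ on $[0,1/t]^\Lambda$. This contradicts Lemma \ref{lm.negative}.

Finally, suppose that $q_{ii}=0$ for all $i$. Then $\theta(u)=0$ whenever $u$ has a repeated letter. So $Z_r$ is a finite sum, and it is affine in each $r_i$. Hence
\[
Z_r=\sum_{W\subseteq\Lambda}\ \prod_{i\in W}r_i\prod_{i\notin W}(1-r_i)\ Z_W ,
\]
which shows that (3) and (4) are equivalent.
\end{proof}

\section{Reduction to Finitely Many Inequalities}

Let $\Lambda$ be finite. Since $\|V_i\|^2\le\beta_i$, there is a universal $C^*$-algebra $\mathfrak A$ generated by a $q$-covariant family, and every $f\in\cS$ comes from a state on $\mathfrak A$. Hence $\cS$ is sequentially compact under locally uniform convergence. In this section all constants, including those implied by $O(\cdot)$, depend only on $q$.

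We begin with a quantitative form of Lemma \ref{lm.simple}.

\begin{lemma}\label{lm.lower}
There is $c>0$ such that for all $f\in\cS$, $U\subseteq\Lambda$ and $\eta\in[0,1]$,
\[
f\bigl((1-\eta)\one\bigr)\ge(c\eta)^{|U|}f(\one_{\Lambda\setminus U}).
\]
\end{lemma}

\begin{proof}
Let $V$ be the generating family of $\mathfrak A$, and fix $i$. Let $Y(s)$ be $Z_r(V)$ with $r_i=s$ and all other coordinates equal to $1$. By Lemma \ref{lm.vacuum}, $P=Y(0)$ is a projection and $Y(s)\in P\mathfrak AP$. The operators $Y(1)$ and $-Y'(1)$ are positive by Lemmas \ref{lm.positive} and \ref{lm.monotone}. By Lemma \ref{lm.simple}, no state of $P\mathfrak AP$ vanishes on both. So $Y(1)-Y'(1)\ge2c_0P$ for some $c_0>0$. Taylor's formula gives $Y(s)\ge c_0(1-s)P$ for $s\le1$ close to $1$. Since $Y$ is nonincreasing, there is $c>0$, which we may take independent of $i$, with
\[
Y(s)\ge c(1-s)Y(0)\qquad(0\le s\le1).
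\]

By universality and \eqref{eq.compress}, this inequality also holds with any $\ast$-regular family in place of $V$. Let $r\in[0,1]^\Lambda$, and apply it to the family with $T_i=V_i$ and $T_j=r_j^{1/2}V_j$ for $j\ne i$, which is $\ast$-regular by Lemma \ref{lm.positive} and Theorem \ref{thm.main}. We obtain $f(r)\ge c(1-r_i)f(r')$, where $r'$ is $r$ with its $i$-th coordinate replaced by $0$. Now start from $(1-\eta)\one$, do this for each $i\in U$ in turn, and use Lemma \ref{lm.monotone} to raise the remaining coordinates to $1$.
\end{proof}

\begin{lemma}\label{lm.corner}
There is $\delta_0\in(0,1)$ with the following property. If $0<\delta\le\delta_0$, $0<\eta\le\delta^2$, $f\in\cS$ and $f(\one)=0$, then $f$ is negative at some point of $\{1-\delta,1+\eta\}^\Lambda$.
\end{lemma}

\begin{proof}
Write $g(x)=f(\one-x)=\sum_\alpha g_\alpha x^\alpha$, with $\alpha$ running over multi-indices, and put $z_U=f(\one_{\Lambda\setminus U})$. If $x\in\mathbb C^\Lambda$ is supported in $U$, then by Lemma \ref{lm.vacuum}, $Z_{\one-x}(V)$ lies in the corner determined by the projection $Z_{\Lambda\setminus U}(V)$. So $g(x)=O(z_U)$ for such $x$ with $\|x\|_\infty\le2$. Cauchy's estimates give
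\begin{equation}\label{eq.cauchy}
|g_\alpha|\le C\,2^{-|\alpha|}z_{\supp\alpha}.
\end{equation}
Put
\[
M=\sum_U\eta^{|U|}z_U,\qquad p_U=\eta^{|U|}g_{\one_U},\qquad y_U=\sum_{U'\supseteq U}(-1)^{|U'\setminus U|}p_{U'} .
\]
Then $M>0$ because $z_\Lambda=1$. By M\"obius inversion, $p_U=\sum_{U'\supseteq U}y_{U'}$. In particular, $\sum_Uy_U=p_\emptyset=f(\one)=0$.

Let $x(U)$ have coordinates $\delta$ on $U$ and $-\eta$ elsewhere. If $\alpha$ has support $U'$, then since $\eta\le\delta^2$,
\[
(\eta/\delta)^{|U|}\,|x(U)^\alpha|\le\eta^{|U'|}\,\delta^{\,|U\setminus U'|+|\alpha|-|U'|}.
\]
The exponent of $\delta$ is at least $1$ unless $\alpha=\one_{U'}$ and $U'\supseteq U$. So \eqref{eq.cauchy} yields
\[
(\eta/\delta)^{|U|}g(x(U))=y_U+O(\delta M).
\]
Suppose that $g(x(U))\ge0$ for every $U$. Then every $y_U$ is at least $-C'\delta M$. As the $y_U$ sum to zero, they are all $O(\delta M)$, and so are the $p_U$. Using \eqref{eq.cauchy} again,
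\[
g(\eta\one)=\sum_Up_U+O(\eta M)=O(\delta M).
\]
But Lemma \ref{lm.lower} gives $g(\eta\one)\ge c'M$ for a constant $c'>0$. This is impossible if $\delta_0$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.finite}]
The inequalities are necessary by Theorem \ref{thm.main}. Suppose that for every $N$ there is a $q$-family $T^{(N)}$ that satisfies the norm bounds and the inequalities on the $N$-th grid, but is not $\ast$-regular. Let $t_N$ and $f_N$ be given by Lemma \ref{lm.witness}. Then $f_N(\one)=0$, and $f_N(r/t_N)\ge0$ for every $r$ in the $N$-th grid.

The norm bounds give $Z_{t\one}(T^{(N)})=I+O(t)$, so the $t_N$ are bounded away from $0$. Passing to a subsequence, we may assume that $t_N\to t\in(0,1]$ and $f_N\to f\in\cS$.

If $t<1$, then $f(\one)=0$ and $f\ge0$ on $[0,1/t]^\Lambda$, because the mesh of the grids tends to $0$. This contradicts Lemma \ref{lm.negative}.

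If $t=1$, put $\eta=1/t_N-1>0$. For large $N$ we have $\eta\le\delta_0^2/4$, and we can choose an integer $0\le k\le N$ for which $\delta=1-k/(Nt_N)$ lies in $[\delta_0/2,\delta_0]$. Every point of $\{1-\delta,1+\eta\}^\Lambda$ then has the form $r/t_N$ with $r\in\{k/N,1\}^\Lambda$. So $f_N$ is nonnegative at all of these points, contradicting Lemma \ref{lm.corner}.
\end{proof}

\end{document}
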